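\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\Ac{{\mathcal A}}
\def\rsm{\rho_{\rm sm}}
\def\rgor{\rho_{\rm Gor}}
\def\rlat{\rho_{\rm lat}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}
\title[The largest real part of an Ehrhart root]{Smooth Fano polytopes and the largest real part of a root of an Ehrhart polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ohsugi and Shibata found a smooth Fano polytope of dimension $126$ whose Ehrhart polynomial vanishes at a point of real part above $126$.
We construct smooth Fano polytopes of dimension $D$ with a root of real part $(0.0189\ldots)D^2+O(D)$. The order $D^2$ is optimal.
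For arbitrary lattice polytopes of large dimension we solve the extremal problem exactly: the largest real part is attained by a unique Ehrhart polynomial, and it equals
$\frac{\log 23}{2(\pi^2+\log^2 23)}D^2+O(D)$.
For Gorenstein Fano polytopes of large dimension, the maximum lies between $0.063D^2$ and $0.065D^2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $v_1,\ldots,v_6$ be the columns of the matrix
$$
\left(
\begin{array}{rrrrrr}
1&1&0&-1&-1&0\\
0&1&1&0&-1&-1
\end{array}
\right).
$$
They are the vertices of a hexagon, the symmetric edge polytope of the $3$-cycle.
For $m\geq 1$, let $e_{ij}$ ($1\le i\le 6$, $1\le j<m$) be the unit vectors of the second summand of $\ZZ^2\oplus\ZZ^{6(m-1)}$, and put
$$
e_{im}=v_i-e_{i1}-\cdots-e_{i,m-1}.
$$
We write $W_m$ for the convex hull of the $6m$ vectors $e_{ij}$.
It arises from the hexagon by the wedge construction of \cite{Ewald,BBCG}.

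For a lattice polytope $P$, let $\rho(P)$ be the largest real part of a root of its Ehrhart polynomial.
Let $\rsm(D)\le\rgor(D)\le\rlat(D)$ be the suprema of $\rho(P)$ over the smooth Fano polytopes, the Gorenstein Fano (reflexive) polytopes, and all lattice polytopes of dimension $D$.
The papers \cite{Braun,OS,HHK,Higa} give, in this order, the following bounds.

\medskip

\noindent
{\bf Proposition.}
One has $\rlat(D)<D^2$ for all $D$. On the other hand, $\rsm(126)>126$, $\rgor(10)>4$, and $\rlat(D)>D-1$ for $15\le D\le 100$.

\medskip

The lower bounds come from computations in individual dimensions, which led Higashitani \cite{Higa} to suggest that $\rlat(D)$ grows quadratically.

We begin by computing the $h$-vectors of $W_m$ and of two families of simplices, and by proving three restrictions on $h$-vectors in general.
We then let $D\to\infty$, so that roots of size $D^2$ become zeros of a Laplace transform.
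In the last section we deduce that, for large $D$,
\begin{gather*}
\rsm(D)\ \geq\ \frac{\log(2+\sqrt3)}{6\,(\pi^2+\log^2(2+\sqrt3))}\,D^2-O(D),\\[1mm]
0.063\,D^2\ <\ \rgor(D)\ <\ 0.065\,D^2,\\[1mm]
\rlat(D)\ =\ \frac{\log 23}{2\,(\pi^2+\log^2 23)}\,D^2+O(D)
\end{gather*}
(Theorems \ref{smooth}, \ref{gorenstein} and \ref{main}).
Moreover, for large $D$ the value $\rlat(D)$ is attained precisely by the polytopes with $h$-polynomial
$1+12\,t^{\lfloor (D+1)/2\rfloor}+11\,t^{\lceil (D+1)/2\rceil}$.

\section{Ehrhart rings and $h$-vectors}

Let $P\subset\RR^D$ be a lattice polytope of dimension $D\geq2$ with Ehrhart polynomial $i(P,z)$. We always write $n=D+1$.
The $h$-polynomial $h_P(t)=\sum_{j=0}^D h_jt^j$ is defined by either of the formulas
$$
\sum_{k\geq0}i(P,k)t^k=\frac{h_P(t)}{(1-t)^n},
\qquad
i(P,z)=\sum_{j=0}^D h_j\binom{z+D-j}{D}.
$$
The $h_j$ are nonnegative integers, $h_0=1$, and $h_D$ counts the interior lattice points of $P$ (see \cite{BR}).
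Up to translation, $P$ is Gorenstein Fano if and only if $h_j=h_{D-j}$ for all $j$ \cite{Hibi92}.
We put $H(k)=h_0+\cdots+h_k$, $V=h_P(1)$ and $[m]=1+t+\cdots+t^{m-1}$.

For a lattice simplex with vertices $u_1,\ldots,u_r$, the vectors $y\in[0,1)^r$ such that $\sum y_i(u_i,1)$ is a lattice point form a finite subgroup $\Lambda$ of $(\RR/\ZZ)^r$. The $h$-polynomial of the simplex is $\sum_{y\in\Lambda}t^{|y|}$, where $|y|=\sum y_i$.
Every finite subgroup on which $|y|$ is integral occurs: take the convex hull of the unit vectors in the lattice $\ZZ^r+\Lambda$.

\begin{Theorem}
\label{examples}
Let $m\geq1$ and $D\geq2$.
\begin{itemize}
\item[(a)] $W_m$ is a smooth Fano polytope of dimension $6m-4$ with $h$-polynomial $[m]^4(1+4t^m+t^{2m})$.
\item[(b)] There is a Gorenstein Fano simplex $G_m$ of dimension $11m-1$ with $h$-polynomial $[11m]+110\,t^{5m}[m]$.
\item[(c)] There is a lattice simplex $S_D$ of dimension $D$ with $h$-polynomial $1+12\,t^{\lfloor n/2\rfloor}+11\,t^{\lceil n/2\rceil}$.
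\end{itemize}
\end{Theorem}

\begin{proof}
(a) We read the index $i$ modulo $6$.
Every $p\in\RR^{6m-4}$ has a unique expression $p=\sum c_{ij}e_{ij}$ with $c_{ij}\geq0$ such that, for some $k$, the numbers $\mu_i=\min_j c_{ij}$ vanish for $i\neq k,k+1$.
Indeed, the last $6(m-1)$ coordinates of $p$ are the differences $c_{ij}-c_{im}$, and these determine the $c_{ij}-\mu_i$. The remainder $p-\sum(c_{ij}-\mu_i)e_{ij}$ lies in $\RR^2$, and it has a unique expression $\sum\mu_iv_i$ of the required form.
The $c_{ij}$ are integers if $p$ is a lattice point.

Choose $k$, and omit one vector $e_{ij}$ for each $i\neq k,k+1$.
The remaining $6m-4$ vectors generate $v_k$ and $v_{k+1}$, hence $\ZZ^2$, hence the omitted vectors. So they form a lattice basis.
The linear form that equals $1$ on this basis equals $m$ at $v_k$ and $v_{k+1}$. It is therefore nonpositive at the other $v_i$, and so at the omitted vectors.
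Thus the basis spans a facet of $W_m$. The cones over these facets cover $\RR^{6m-4}$, so $W_m$ is smooth Fano, and the smallest dilate containing $p$ is $(\sum c_{ij})W_m$.
Summing separately over the $c_{ij}-\mu_i$ and over the $\mu_i$ gives
$$
\frac{h_{W_m}(t)}{(1-t)^{6m-4}}
=\left(\frac{1-t^m}{(1-t)^m}\right)^6\frac{1+4t^m+t^{2m}}{(1-t^m)^2}.
$$

(b) Let $n=11m$, and let $\Lambda$ consist of the $11n$ vectors $y=(u/n+vi/11)_{1\le i\le n}$ modulo $1$, where $0\le u<n$ and $0\le v<11$.
If $v=0$, then $|y|=u$.
If $v\neq0$ and $r$ is the remainder of $u$ modulo $m$, then each of the values $r/n+l/11$ ($0\le l\le10$) occurs $m$ times in $y$, so $|y|=r+5m$.
This gives the stated polynomial, which is palindromic of degree $n-1$.

(c) Let $\Lambda$ be generated by $\frac1{24}(1,-1,\ldots,1,-1)$ if $n$ is even, and by $\frac1{24}(1,-1,\ldots,1,-1,1,1,-2)$ if $n$ is odd.
In the $u$th multiple of the generator, $1\le u\le 23$, each pair contributes $1$ to $|y|$. The final triple contributes $1$ if $u\le12$ and $2$ otherwise.
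\end{proof}

Let $X_P$ be a random variable that takes the value $x_j=\frac12-\frac jn$ with probability $h_j/V$.
It is a rescaling of the $h^*$-distribution studied in \cite{dist}.
Parts (a) and (b) of the next lemma restate known facts; the point is (c).

\begin{Lemma}
\label{moments}
For every lattice polytope $P$, the following hold.
\begin{itemize}
\item[(a)] $\EE\,\varphi(X_P)\geq0$ for every odd nondecreasing function $\varphi$.
\item[(b)] $\sum_{j\geq1}(n-2j)h_j\geq0$.
\item[(c)] $\EE(X_P-4X_P^3)\geq0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Define $b(t)=\sum_{j=0}^Db_jt^j$ by $(1-t)b(t)=h_P(t)-t^nh_P(1/t)$.
Then $b_j=b_{D-j}$, and Hibi's inequalities \cite{Hibi90} say that
$b_j=H(j)-(h_{n-j}+\cdots+h_D)\geq0$.
For odd $\varphi$, summation by parts gives
\begin{equation}
\label{parts}
2V\,\EE\,\varphi(X_P)=\sum_{j=0}^D b_j\bigl(\varphi(x_j)-\varphi(x_{j+1})\bigr).
\end{equation}
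This proves (a).

By Ehrhart reciprocity, $b(t)/(1-t)^D$ enumerates by height the lattice points of the cone over $\partial P\times\{1\}$.
Triangulate $\partial P$ into lattice simplices $\sigma$ with $D$ vertices each, and let $\Lambda_\sigma$ be their groups.
Then $b(1)=\sum_\sigma|\Lambda_\sigma|\geq n$.
By \eqref{parts} we have $\sum_{j\geq0}(n-2j)h_j=b(1)$, and (b) follows.

For $\varphi(x)=x-4x^3$ we have
$n^3(\varphi(x_j)-\varphi(x_{j+1}))=D(D+2)-12(j-D/2)^2$.
Hence (c) is equivalent to
\begin{equation}
\label{variance}
\sum_j b_j\Bigl(j-\frac D2\Bigr)^2\le\frac{D(D+2)}{12}\,b(1).
\end{equation}
The lattice points of the cone over $\sigma$ have coordinate vectors in $y+\ZZ_{\geq0}^D$ with $y\in\Lambda_\sigma$.
Give a point with $c$ zero coordinates the weight $1/(c+1)=\int_0^1u^c\,du$.
If $y$ has $z=z(y)$ zero coordinates, the weighted generating function of $y+\ZZ^D_{\geq0}$ is
$$
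\frac{t^{|y|}}{(1-t)^{D-z}}\int_0^1\Bigl(u+\frac t{1-t}\Bigr)^z du
=\frac{t^{|y|}\,[z+1]}{(z+1)(1-t)^D}.
$$
Put $\tilde b(t)=\sum_\sigma\sum_{y\in\Lambda_\sigma}t^{|y|}[z+1]/(z+1)$.
A point with $c$ zero coordinates lies in the cones over at least $c+1$ simplices, namely $\sigma$ and $c$ of its neighbors. So its total weight is at least $1$, and $\tilde b(t)\geq b(t)$ for $0<t<1$.
Also $\tilde b(1)=b(1)$, and the involution $y\mapsto-y$ shows that $\tilde b_j=\tilde b_{D-j}$.
Expanding $e^{sD/2}(\tilde b-b)(e^{-s})\geq0$ to second order at $s=0$, we obtain
$$
\sum_j b_j\Bigl(j-\frac D2\Bigr)^2\le\sum_j\tilde b_j\Bigl(j-\frac D2\Bigr)^2
=\sum_{\sigma,y}\biggl(\Bigl(\sum_{i:\,y_i\neq0}\bigl(y_i-\tfrac12\bigr)\Bigr)^2+\frac{z(z+2)}{12}\biggr).
$$
By the Cauchy--Schwarz inequality, each summand is at most $(D+2)\sum_{i=1}^D\psi(y_i)$, where $\psi(0)=\frac1{12}$ and $\psi(u)=(u-\frac12)^2$ for $u\neq0$.
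On $\Lambda_\sigma$, the coordinate $y_i$ is equidistributed on $\{0,\frac1N,\ldots,\frac{N-1}N\}$ for some $N$. The mean of $\psi$ on this set is
$\frac1{12N}+\frac{(N-1)(N-2)}{12N^2}\le\frac1{12}$.
This proves \eqref{variance}.
\end{proof}

The other two restrictions come from a field extension.
Let $\Ac=P\cap\ZZ^D$. Take indeterminates $c_{iv}$ ($0\le i\le D$, $v\in\Ac$), let $\Bbbk=\CC(c_{iv})$, and put
$$
\ell_i=\sum_{v\in\Ac}c_{iv}{\bf x}^v,\qquad
K=\Bbbk(\ell_1/\ell_0,\ldots,\ell_D/\ell_0)\ \subset\ L=\Bbbk({\bf x}),
$$
where ${\bf x}$ is a $D$-tuple of variables.
Let $R_k$ be the $\Bbbk$-span of the ${\bf x}^v$ with $v\in kP\cap\ZZ^D$, and let $L_k$ be the $K$-span of $R_k/\ell_0^k$.
The Ehrhart ring $R=\bigoplus R_ks^k$ is Cohen--Macaulay \cite{Hochster} and finite over $\Bbbk[R_1s]$.
It is therefore free over the polynomial ring in the generic linear forms $\ell_0s,\ldots,\ell_Ds$, with $h_j$ basis elements of degree $j$.
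Divide each basis element of degree $j$ by $(\ell_0s)^j$. The results are linearly independent over $K$, and those with $j\le k$ span $L_k$.
The union of the $L_k$ is a finite-dimensional $K$-subalgebra of $L$, hence a field, hence $L$. Thus
$$
K=L_0\subset L_1\subset\cdots\subset L_D=L,\qquad
L_iL_j\subset L_{i+j},\qquad \dim L_k=H(k).
$$
Here dimensions are taken over $K$, and $AB$ is the span of the products.

We use the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX}: if $A,B$ are nonzero $K$-subspaces of a finite separable extension $L$ of $K$, and $M$ is the field $\{u\in L: uAB\subset AB\}$, then
\begin{equation}
\label{kneser}
\dim AB\geq\dim A+\dim B-\dim M.
\end{equation}
We call $M$ the stabilizer of $AB$. Note that $M\subset AB$ if $1\in AB$.

Let $X$ be a random variable with values in $[-\frac12,\frac12]$. A {\em rounding} of $X$ is a random variable $Y$, coupled with $X$, such that $(X,Y)$ always lies in the closed set
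$$
{\mathcal C}=\bigl([0.3,\tfrac12]\times\{\tfrac12\}\bigr)\cup\bigl([-0.4,0.4]\times\{0\}\bigr)\cup\bigl([-\tfrac12,-0.2]\times\{-\tfrac12\}\bigr).
$$

\begin{Lemma}
\label{integrality}
Suppose that $\Pr(X_P\geq0.3)<\frac32\Pr(X_P\geq0.4)$.
Then there are a divisor $N$ of $V$, an integer $\nu\geq0$ and a rounding $Y$ of $X_P$ such that
$\Pr(Y=\frac12)=1/N$ and $\Pr(Y=-\frac12)=\nu/N$.
\end{Lemma}

\begin{proof}
Let $k=\lfloor n/10\rfloor$ and $l=\lfloor7n/10\rfloor$. The hypothesis gives $H(2k)<\frac32H(k)$.
Let $M\subset L_{2k}$ be the stabilizer of $L_kL_k$, and put $A=L_kM$, so that $AA=L_kL_k$.
If $A\neq M$, then $\dim A\geq2\dim M$, and \eqref{kneser} gives $H(2k)\geq\frac32\dim A\geq\frac32H(k)$, a contradiction.
Hence
$$
L_k\subset M\subset L_{2k},\qquad L_l\subset L_lM\subset L_{l+2k}.
$$
Let $N=[L:M]$. Then $\dim M=V/N$, and $\dim L_lM=(N-\nu)V/N$ for an integer $0\le\nu<N$.
List the $V$ equally likely values of $X_P$ in nonincreasing order. Let $Y=\frac12$ on the first $V/N$ of them, $Y=-\frac12$ on the last $\nu V/N$, and $Y=0$ on the rest.
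If $X_P=x_j$, these three cases imply $j\le2k$, $j>l$ and $k<j\le l+2k$, respectively. So $Y$ is a rounding.
\end{proof}

For spanning polytopes, the following inequality is due to Hofscheier, Katth\"an and Nill \cite{HKN}. Like theirs, our proof rests on the idea of Harris's uniform position principle.

\begin{Lemma}
\label{superadditive}
If $P$ has an interior lattice point, then $H(i)+H(j)\le H(i+j)+1$ for all $i,j\geq0$ with $i+j<D$.
\end{Lemma}

\begin{proof}
Assume that $0$ is an interior point of $P$, and let $M\subset L_{D-1}$ be the stabilizer of $L_iL_j$. By \eqref{kneser}, it suffices to show that $M=K$.

Let $L'=\Bbbk({\bf x}^v:v\in\Ac)$.
The Ehrhart ring of $P$ with respect to the lattice generated by $\Ac$ is a graded direct summand of $R$ over $\Bbbk[\ell_0s,\ldots,\ell_Ds]$. So the basis of $R$ can be chosen to contain a basis of this summand.
The latter has an element of degree $D$, because $0$ is interior. Hence $L'\not\subset L_{D-1}$, and so $L'\not\subset M$.

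Let $Z$ be the complex variety of triples $(c,{\bf x},{\bf y})$, with ${\bf x},{\bf y}\in(\CC^*)^D$, such that $\ell_0({\bf x})\ell_0({\bf y})\neq0$, ${\bf x}^v\neq{\bf y}^v$ for some $v\in\Ac$, and
$$
\ell_r({\bf x})/\ell_0({\bf x})=\ell_r({\bf y})/\ell_0({\bf y})\qquad(1\le r\le D).
$$
For fixed $\ell_0,{\bf x},{\bf y}$, the $r$th equation is a linear condition on the coefficients of $\ell_r$, and it is nontrivial because $0\in\Ac$.
So $Z$ is a vector bundle over an irreducible variety. Its dimension $n|\Ac|+D$ is the transcendence degree of $L$ over $\CC$.

Let $\Sigma$ be the set of $K$-embeddings $\tau:L\to\overline L$ that are not the identity on $L'$.
For $\tau\in\Sigma$, the point $(c,{\bf x},\tau{\bf x})$ lies on $Z$ and has transcendence degree $\dim Z$, so it is generic.
Hence the polynomial relations among $c,{\bf x},\tau{\bf x}$ do not depend on $\tau$, and all $\tau\in\Sigma$ fix the same elements of $L$.
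Since $L'\not\subset M$, some $\tau\in\Sigma$ fixes $M$ pointwise, and therefore all do.
It follows that $[L:M]>|\Sigma|=V-[L:L']\geq V/2$. Thus $M=K$.
\end{proof}

\section{Limits of Ehrhart polynomials}

For $\zeta\in\CC$, put
$$
f_{n,\zeta}(x)=\prod_{l=1}^{D}\left(1+\frac\zeta n\Bigl(x+\frac ln-\frac12\Bigr)\right),
\qquad F_P(\zeta)=\EE f_{n,\zeta}(X_P).
$$
Then $i(P,n^2/\zeta)=\frac V{D!}(n^2/\zeta)^DF_P(\zeta)$. So the nonzero roots of $i(P,z)$ are the numbers $n^2/\zeta$ with $F_P(\zeta)=0$.
If $\rho(P)>0$, we fix a zero $\zeta_P$ of $F_P$ with $\im\zeta_P\geq0$ and $\re(n^2/\zeta_P)=\rho(P)$.
Since $\sum_l(\frac ln-\frac12)=0$, taking logarithms shows that
\begin{equation}
\label{approx}
f_{n,\zeta}(x)=e^{\zeta x}+O(1/n)
\end{equation}
locally uniformly in $(\zeta,x)\in\CC^2$. By Cauchy's formula, the same holds for derivatives.

\begin{Lemma}
\label{scaling}
Let $P$ run through a sequence of lattice polytopes with $D\to\infty$.
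\begin{itemize}
\item[(a)] Suppose that $\EE e^{\zeta X_P}=F(\zeta)+O(1/n)$ locally uniformly, and that $\zeta_1$ is a simple zero of $F$. Then, for large $D$, $F_P$ has exactly one zero in a small fixed disc around $\zeta_1$, and it gives a root $D^2/\zeta_1+O(D)$ of $i(P,z)$.
\item[(b)] Suppose that $\rho(P)\geq(c-o(1))D^2$ with $c>0$. Then, along a subsequence, $X_P\to X$ in distribution and $\zeta_P\to\zeta$, where $\EE e^{\zeta X}=0$, $\im\zeta>0$ and $\re(1/\zeta)\geq c$.
\end{itemize}
\end{Lemma}

\begin{proof}
By \eqref{approx} and Rouch\'e's theorem, the zero in (a) exists, is unique, and equals $\zeta_1+O(1/n)$.
In (b) we have $|X_P|\le\frac12$ and $|\zeta_P|\le1/c+o(1)$, so both converge along a subsequence.
By \eqref{approx}, $F_P$ then converges locally uniformly to $\zeta\mapsto\EE e^{\zeta X}$, and this function has no real zero.
\end{proof}

From now on we write
$$
\lambda=\log23=3.135494\ldots,\qquad\zeta_0=2(\lambda+\pi i),\qquad
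\kappa=\re\frac1{\zeta_0}=\frac\lambda{2(\pi^2+\lambda^2)}.
$$

\begin{Lemma}
\label{calculus}
Let $0<\theta\le2\pi$ and $a\geq\theta^2(\log2)/\pi^2$. For $|x|\le\frac12$ put
$$
g(x)=e^{ax}\sin\theta x,\qquad q(x)=\theta x\,(1-\theta^2x^2/\pi^2),\qquad w=g-q.
$$
\begin{itemize}
\item[(a)] We have $w(x)\geq\frac12(e^{ax}-1)\sin\theta x\geq0$.
\item[(b)] Let $\theta=2\pi$ and $0\le a-2\lambda\le0.025$, and put $r(x)=e^{ax}\cos2\pi x-\frac a{2\pi}g(x)$. Then $|r(x)-r(y)|\le13\,w(x)$ for all $(x,y)\in{\mathcal C}$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We must show that $q(x)\le\frac12(e^{ax}+1)\sin\theta x$.
With $s=\theta^2x^2/\pi^2\le1$, we have $\sin\theta x=q(x)\prod_{k\geq2}(1-s/k^2)$. The product lies between $\prod_{k\geq2}(1-k^{-2})^s=2^{-s}$ and $1$.
For $x\le0$ this gives $q(x)\le\sin\theta x\le0$, which suffices.
For $x\geq0$ we have $2^s\le e^{ax/2}\le\frac12(e^{ax}+1)$, which suffices too.

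(b) We have $r'=-\frac{a^2+4\pi^2}{2\pi}g$ and $\frac{a^2+4\pi^2}{2\pi}<13$.
Also $23\le e^{a/2}<23.3$ and $e^{0.3a}>6.56$. For $u$ between $x$ and $y$ we therefore have
$$
|\sin2\pi u|\le A\,|\sin2\pi x|,\qquad|e^{ax}-e^{ay}|\le B\,|e^{ax}-1|,
$$
with $(A,B)=(1,3.1)$ if $y=\frac12$, and $(A,B)=(1.8,1)$ if $y=0$ or $y=-\frac12$.
By (a), $|\int_y^xg|\le(2AB/a)\,w(x)\le w(x)$.
\end{proof}

\begin{Lemma}
\label{rigidity}
Let $X$ be a limit in distribution of variables $X_P$.
Suppose that $\EE e^{\zeta X}=0$, $\im\zeta>0$ and $\re(1/\zeta)\geq\kappa$.
Then $\zeta=\zeta_0$, $\Pr(X=\frac12)=\frac1{24}$ and $\Pr(X=0)=\frac{23}{24}$.
\end{Lemma}

\begin{proof}
Write $\zeta=a+i\theta$, so that $a\geq\kappa(a^2+\theta^2)$, and note that $\kappa>0.079>(\log2)/\pi^2$.
Lemma \ref{moments} gives $\EE X\geq4\,\EE X^3\geq0$. Hence $\EE q(X)\geq0$ for each of the cubics $q$ in Lemma \ref{calculus}.
If $\theta<2\pi$, then $\EE w(X)\le\EE g(X)=0$, while $w(x)>0$ for $x\neq0$. This forces $X=0$, contrary to $\EE e^{\zeta X}=0$.

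Thus $a=2\lambda+\delta$ and $\theta=2\pi+\eta$ with $\eta\geq0$. The inequality $a\geq\kappa(a^2+\theta^2)$ becomes
$$
\delta^2+4\pi\eta+\eta^2\le\frac{2(\pi^2-\lambda^2)}\lambda\,\delta=(0.0244\ldots)\,\delta .
$$
Hence $0\le\delta<0.025$ and $\eta\le\delta/500$.
Now take $g,q,w,r$ for the parameters $a$ and $2\pi$, and put $\varepsilon=|\EE e^{(a+2\pi i)X}|$. Comparison with $\EE e^{\zeta X}=0$ gives
$$
\varepsilon\le\tfrac12\eta\,e^{a/2}\le0.0233\,\delta<0.0006 .
$$
We have $\EE w(X)\le\EE g(X)\le\varepsilon$ and $|\EE r(X)|\le1.5\,\varepsilon$. By Lemma \ref{calculus}(b), every rounding $Y$ of $X$ satisfies
\begin{equation}
\label{round}
|\EE r(Y)|\le14.5\,\varepsilon\le0.34\,\delta<0.0085 .
\end{equation}
Here $r(0)=1$ and $r(\pm\frac12)=-e^{\pm a/2}$.

Let $p=\Pr(X>0.4)$ and $p'=\Pr(X<-0.4)$.
Lemma \ref{moments}(a) passes to the limit for continuous $\varphi$, and approximating a step function gives $p'\le p$.
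Apply \eqref{round} to the rounding that is $0$ exactly when $|X|\le0.4$. We get $1-25.35\,p<0.0085$, so $p>0.03$.
Since $w(x)>0.2$ for $0.2\le|x|\le0.4$, we also have
\begin{equation}
\label{gap}
\Pr(0.2\le|X|\le0.4)\le5\varepsilon<0.003 .
\end{equation}
Consequently,
$$
\limsup\Pr(X_P\geq0.3)\le p+0.003<\tfrac32p\le\tfrac32\liminf\Pr(X_P>0.4).
$$
So Lemma \ref{integrality} applies to all but finitely many $P$ in the sequence, and $N$ stays bounded because $1/N\geq\Pr(X_P>0.4)$.
Pass to a subsequence on which $N$ and $\nu$ are constant and the pairs $(X_P,Y)$ converge in distribution.
As ${\mathcal C}$ is closed, we obtain a rounding $Y$ of $X$ with $\Pr(Y=\frac12)=1/N\geq p$ and $\Pr(Y=-\frac12)=\nu/N$.
By \eqref{gap}, $\nu/N\le p'+0.003<2/N$, so $\nu\le1$.

For this rounding, \eqref{round} reads
\begin{equation}
\label{integer}
\bigl|\,(N-1-\nu)-e^{a/2}-\nu e^{-a/2}\,\bigr|\le0.34\,N\delta .
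\end{equation}
It follows that $0.9915\,N\le25.35$, so $N\le25$. The right side of \eqref{integer} is then at most $8.5\,\delta<0.22$, and the integer $N-1-\nu$ is at most $23$.
Since $e^{a/2}\geq23+11.5\,\delta$, the left side is at least $11.5\,\delta+\nu e^{-a/2}$.
Therefore $\delta=0$, $\nu=0$ and $N=24$.
Finally $\eta=\varepsilon=0$, so $\zeta=\zeta_0$ and $\EE w(X)=0$. Thus $X\in\{0,\pm\frac12\}$ almost surely, which means that $X=Y$.
\end{proof}

\begin{Lemma}
\label{reflexive}
Let $X$ be a limit in distribution of variables $X_P$, where $P$ is Gorenstein Fano and $D\to\infty$.
If $\EE e^{\zeta X}=0$, then $\re(1/\zeta)<0.065$.
\end{Lemma}

\begin{proof}
The variable $X$ is symmetric. For $0<c\le\frac12$, put $\Phi(c)=\Pr(X\geq\frac12-c)$ and $I(c)=\int_0^c\Phi$.
Since $V\geq n\to\infty$, Lemma \ref{superadditive} gives $\Phi(s)+\Phi(c-s)\le\Phi(c)$ for all but countably many $s\in(0,c)$.
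Integration yields $2I(c)\le c\,\Phi(c)$, so $I(c)/c^2$ is nondecreasing. Hence
$$
\psi(y)=\frac{\EE\max(|X|-y,0)}{(\frac12-y)^2}=\frac{2I(\frac12-y)}{(\frac12-y)^2}
$$
is continuous, nonnegative and nonincreasing on $[0,\frac12)$.

Suppose that $\zeta=a+i\theta$ is a zero with $\theta>0$ and $\re(1/\zeta)\geq0.065$.
Put $\gamma(x)=\im\cosh\zeta x=\sinh ax\,\sin\theta x$, so that $\EE\gamma(X)=0$.
We show that $X=0$, which is a contradiction. If $\theta<2\pi$, this is clear because $\gamma(x)>0$ for $0<|x|\le\frac12$.

Let $\theta\geq2\pi$ and $\phi=\arg\zeta\in(0,\pi/2)$.
From $\re(1/\zeta)=\sin2\phi/(2\theta)$ we get $\pi\le\theta/2<3.85\sin2\phi$. Hence $0.47<\phi<1.094$ and $a=\theta\cot\phi>3.24$, so $|\arg(1\pm e^{-\zeta})|<0.04$.

By the product formula for $\cosh$ and $\im\zeta^2>0$, the argument of $\zeta^2\cosh\zeta y$ increases strictly with $y\geq0$.
It equals $2\phi$ at $y=0$, and it equals $2\phi+\theta/2+\arg(1+e^{-\zeta})\in(\pi,2\pi)$ at $y=\frac12$.
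So there is $y_0\in(0,\frac12)$ such that $\gamma''>0$ on $(0,y_0)$ and $\gamma''<0$ on $(y_0,\frac12)$.

Next, the maximum of $3.85\sin2\phi-\phi$ on $(0,\pi/2)$ is attained at $\cos2\phi=1/7.7$ and is less than $3.1$.
The argument $\theta/2-\phi+\arg(1-e^{-\zeta})$ of $\sinh(\zeta/2)/\zeta$ therefore lies in $(0,\pi)$. That is, $\int_0^{1/2}\gamma>0$.

Since $\gamma$ is even and $\gamma(0)=0$, Taylor's formula gives
\begin{align*}
0=\EE\gamma(X)&=\int_0^{1/2}\gamma''(y)\bigl(\tfrac12-y\bigr)^2\psi(y)\,dy\\
&=\int_0^{1/2}\gamma''(y)\bigl(\tfrac12-y\bigr)^2\bigl(\psi(y)-\psi(y_0)\bigr)dy+2\psi(y_0)\int_0^{1/2}\gamma .
\end{align*}
The last line consists of an integral with nonnegative integrand and a nonnegative term. Hence $\psi=0$, and $X=0$.
\end{proof}

\section{Roots with the largest real part}

If $P$ is smooth Fano (respectively, Gorenstein Fano), then so is the bipyramid ${\rm Conv}((P\times\{0\})\cup\{(0,\pm1)\})$, and its $h$-polynomial is $(1+t)h_P(t)$.
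We use this to fill in the dimensions missed by $W_m$ and $G_m$. Note also that $\EE e^{\zeta X_P}=e^{\zeta/2}h_P(e^{-\zeta/n})/V$.

\begin{Theorem}
\label{smooth}
For every $D\geq2$, there is a smooth Fano polytope of dimension $D$ whose Ehrhart polynomial has a root with real part
$$
\frac{\log(2+\sqrt3)}{6\,(\pi^2+\log^2(2+\sqrt3))}\,D^2+O(D)=(0.0189\ldots)\,D^2+O(D).
$$
In particular, $\rsm(D)$ has order exactly $D^2$.
\end{Theorem}

\begin{proof}
Write $D=6m-4+l$ with $0\le l\le5$, and let $P$ be the $l$-fold bipyramid over $W_m$.
Since $m/n=\frac16+O(1/n)$, Theorem \ref{examples}(a) gives
$$
\EE e^{\zeta X_P}=\left(\frac{\sinh(\zeta/12)}{\zeta/12}\right)^4\frac{\cosh(\zeta/6)+2}3+O(1/n).
$$
The main term has the simple zero $6(\log(2+\sqrt3)+\pi i)$, and Lemma \ref{scaling}(a) applies.
The last assertion follows from the Proposition in the Introduction.
\end{proof}

\begin{Theorem}
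\label{gorenstein}
For all sufficiently large $D$, we have $0.063\,D^2<\rgor(D)<0.065\,D^2$.
\end{Theorem}

\begin{proof}
The upper bound follows from Lemmas \ref{scaling}(b) and \ref{reflexive}.
For the lower bound, write $D=11m-1+l$ with $0\le l\le10$, and let $P$ be the $l$-fold bipyramid over $G_m$.
With $u=\zeta/2$, Theorem \ref{examples}(b) gives
$$
\EE e^{\zeta X_P}=\frac{\sinh u+110\sinh(u/11)}{11u}+O(1/n).
$$
The numerator equals $\frac12(1-e^{-2u})(e^u-e^{T(u)})$, where
$$
T(u)=\pi i+\log\frac{220\sinh(u/11)}{1-e^{-2u}},\qquad
T'(u)=\frac{\coth(u/11)}{11}-\frac2{e^{2u}-1}.
$$
For $u_0=4.830+3.868i$ one finds $T(u_0)=4.8304+3.8680i$ to four decimals, and $|T'|<0.2$ on the disc $|u-u_0|\le0.001$.
So $T$ is a contraction of this disc, and its fixed point $u_1$ is a simple zero of the numerator.
Since $\re(1/2u_0)>0.06307$ and $|1/2u_1-1/2u_0|<0.00002$, Lemma \ref{scaling}(a) completes the proof.
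\end{proof}

\begin{Theorem}
\label{main}
For all sufficiently large $D$, every lattice polytope $P$ of dimension $D$ satisfies $\rho(P)\le\rho(S_D)$, with equality if and only if
$$
h_P(t)=1+12\,t^{\lfloor (D+1)/2\rfloor}+11\,t^{\lceil (D+1)/2\rceil}.
$$
Moreover, $\rlat(D)=\rho(S_D)=\kappa D^2+O(D)$.
\end{Theorem}

\begin{proof}
Write $S=S_D$. We have $\EE e^{\zeta X_S}=F(\zeta)+O(1/n)$, where $F(\zeta)=(e^{\zeta/2}+23)/24$, $F(\zeta_0)=0$ and $F'(\zeta_0)=-23/48$.
By Lemma \ref{scaling}(a), $\rho(S)\geq\kappa D^2-O(D)$.
Lemmas \ref{scaling}(b) and \ref{rigidity}, applied to arbitrary subsequences, show that $\zeta_S\to\zeta_0$.
So $\zeta_S$ is the zero found in Lemma \ref{scaling}(a), and $\rho(S)=\kappa D^2+O(D)$.

Suppose that for infinitely many $D$ there is a polytope $P$ with $\rho(P)\geq\rho(S)$ and $h_P\neq h_S$. We work with large $D$ in this sequence.
By the same two lemmas, $\zeta_P\to\zeta_0$, and $X_P$ tends to the two-point distribution of Lemma \ref{rigidity}. In particular, $F_P\to F$ locally uniformly.
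Put
$$
f=f_{n,\zeta_S},\qquad\Delta=\EE f(X_P)-\EE f(X_S)=F_P(\zeta_S),\qquad\omega=\frac1{\zeta_P}-\frac1{\zeta_S}.
$$
Then $\re\omega\geq0$ and
$\Delta=F_P(\zeta_S)-F_P(\zeta_P)=-\bigl(\frac{23}{48}\zeta_0^2+o(1)\bigr)\omega$.
Since $\zeta_0^2=4(\lambda^2-\pi^2+2\pi\lambda i)$ and $(\pi^2-\lambda^2)/(\pi^2+\lambda^2)<1/500$, it follows that
\begin{equation}
\label{direction}
\im\Delta\le|\Delta|/500 .
\end{equation}

We first show that $P$ has $V=24$.
By the convergence of $X_P$, Lemma \ref{integrality} applies to $P$, with $1/N\to\frac1{24}$ and $\nu/N\to0$. So $N=24$ and $\nu=0$.
Thus $24$ divides $V$, and $X_P$ has a rounding $Y$ with exactly the two-point distribution. The same holds for $X_S$.

Take $g,q,w,r$ for $a=2\lambda$ and $\theta=2\pi$. For $Q\in\{P,S\}$ put
$$
E_Q=\EE g(X_Q)=\EE q(X_Q)+\EE w(X_Q),\qquad\Delta_Q=\EE f(X_Q)-\EE f(Y).
$$
Both summands of $E_Q$ are nonnegative, by Lemmas \ref{moments}(c) and \ref{calculus}(a).
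We have $e^{\zeta_0x}=r(x)+(\lambda/\pi+i)g(x)$ and $\EE r(Y)=\EE g(Y)=0$. By Lemma \ref{calculus}(b), the number $\EE e^{\zeta_0X_Q}-\EE e^{\zeta_0Y}$ has imaginary part $E_Q$ and modulus at most $14.5\,E_Q$.

By \eqref{approx}, the function $\varphi(x)=f(x)-e^{\zeta_0x}$ tends to $0$ in $C^2[-\frac12,\frac12]$.
Uniformly for $(x,y)\in{\mathcal C}$ with $y\geq0$, we have
$$
\Bigl|\varphi(x)-\varphi(y)-\frac{\varphi'(0)}{2\pi}q(x)\Bigr|\le o(1)\,w(x).
$$
Indeed, the left side is $o(1)x^2$ if $y=0$ and $o(1)(\frac12-x)$ if $y=\frac12$. By Lemma \ref{calculus}(a), $w(x)$ is at least a positive constant times $x^2$ and $\frac12-x$, respectively.
Hence $|\EE\varphi(X_Q)-\EE\varphi(Y)|\le o(1)E_Q$, and so
$$
\im\Delta_Q=(1+o(1))E_Q,\qquad|\Delta_Q|\le15\,E_Q .
$$
As $\Delta=\Delta_P-\Delta_S$, inequality \eqref{direction} now gives $E_P\le2E_S$.

Let $\epsilon=0$ if $n$ is even and $\epsilon=1/(2n)$ if $n$ is odd. Then $24E_S=12g(\epsilon)+11g(-\epsilon)\le(\pi+o(1))/n$, so $E_P<0.27/n$.
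If $V\geq48$, then $0.3\le X_P\le\frac12-\frac1n$ with probability at least $\frac1{24}-\frac1V\geq\frac1{48}$. On this interval $w\geq2.75\sin(2\pi/n)>16/n$.
This would give $E_P>1/(3n)$. Hence $V=24$.

So $X_P$ is uniformly distributed on a list $\frac12,\xi_1,\ldots,\xi_{23}$, and every $\xi_l$ tends to $0$.
Each $2n\xi_l$ is an integer of the same parity as $n$. So is their sum, which is nonnegative by Lemma \ref{moments}(b).
Therefore $\xi_l^2\geq\epsilon^2$ for all $l$, and
$$
u=\sum_l\xi_l-\epsilon\geq0,\qquad v=\sum_l(\xi_l^2-\epsilon^2)\geq0 .
$$
Moreover, $u=v=0$ holds only if $h_P=h_S$.
Now use Newton's interpolation formula
$$
f(x)=f(\epsilon)+f[\epsilon,-\epsilon]\,(x-\epsilon)+f[\epsilon,-\epsilon,x]\,(x^2-\epsilon^2).
$$
The divided differences satisfy $f[\epsilon,-\epsilon]\to\zeta_0$ and $f[\epsilon,-\epsilon,\xi_l]\to\zeta_0^2/2$. Hence
$$
24\Delta=(\zeta_0+o(1))\,u+(\zeta_0^2/2+o(1))\,v .
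$$
The imaginary parts of $\zeta_0$ and $\zeta_0^2$ both exceed $0.7$ times their moduli. Since $(u,v)\neq(0,0)$, we get $\im\Delta>|\Delta|/2$, which contradicts \eqref{direction}.
\end{proof}

We close by returning to the two linear bounds that were refuted in \cite{Higa,OS}.

\begin{Conjecture}[\cite{BDDPS}]
\label{strip}
For a lattice polytope of dimension $D$, the roots lie in the strip $-D\le\re z\le D-1$.
\end{Conjecture}

\begin{Conjecture}[\cite{five}]
\label{halfstrip}
For a Gorenstein Fano polytope of dimension $D$, the roots lie in the strip $-D/2\le\re z\le D/2-1$.
\end{Conjecture}

For a Gorenstein Fano polytope, the set of roots is invariant under $z\mapsto-1-z$.
By Theorem \ref{smooth}, smooth Fano polytopes therefore violate both sides of Conjectures \ref{strip} and \ref{halfstrip} in every large dimension, by a factor of order $D$.
The table lists our bounds on the largest real part divided by $D^2$, as $D\to\infty$.

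\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
polytopes & lower bound & upper bound & examples\\
\hline
smooth Fano & $0.0189\ldots$ & $0.065$ & $W_m$\\
\hline
Gorenstein Fano & $0.063$ & $0.065$ & $G_m$\\
\hline
arbitrary & $\kappa=0.0795773\ldots$ & $\kappa$ & $S_D$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{Remark}
For odd $D$, the $h$-polynomial of $S_D$ belongs to the family $1+mt^k$ realized by Higashitani \cite{Higa}, whose main computations use $m=9$.
The constant $\kappa$ is slightly smaller than $1/(4\pi)=0.0795774\ldots$, which would correspond to $m=e^\pi=23.14\ldots$. It is Lemma \ref{integrality} that excludes this value.
Roots of modulus about $D^2/(2\pi)$ were found by Bey, Henk and Wills \cite{BHW}, but these have real part $-1/2$.
The idea of excluding a root by confining the terms of $i(P,z)$ to a half-plane is from \cite{Braun,BD}. Additive combinatorics was applied to $h$-vectors by Stapledon \cite{Stap}, and the proof of Lemma \ref{integrality} begins with a linear form of Freiman's $3/2$-theorem.
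\end{Remark}

\begin{Remark}
We have not determined the optimal constants for the two classes of Fano polytopes, nor the optimal constant for the smallest real part over all lattice polytopes.
Because the proofs use compactness, they give no explicit value for ``sufficiently large $D$''.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BBCG}
A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, Operations on polyhedral products and a new topological construction of infinite families of toric manifolds, {\em Homology Homotopy Appl.} {\bf 17} (2015), 137--160.

\bibitem{BDDPS}
M. Beck, J. A. De Loera, M. Develin, J. Pfeifle and R. P. Stanley, Coefficients and roots of Ehrhart polynomials, {\em Contemp. Math.} {\bf 374} (2005), 15--36.

\bibitem{BR}
M. Beck and S. Robins, {\em Computing the Continuous Discretely}, Springer, 2007.

\bibitem{BHW}
C. Bey, M. Henk and J. M. Wills, Notes on the roots of Ehrhart polynomials, {\em Discrete Comput. Geom.} {\bf 38} (2007), 81--98.

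\bibitem{Braun}
B. Braun, Norm bounds for Ehrhart polynomial roots, {\em Discrete Comput. Geom.} {\bf 39} (2008), 191--193.

\bibitem{BD}
B. Braun and M. Develin, Ehrhart polynomial roots and Stanley's non-negativity theorem, {\em Contemp. Math.} {\bf 452} (2008), 67--78.

\bibitem{dist}
B. Braun, M. Hlavacek, C. J. Meza, S. Morales and A. R. Vindas-Mel\'endez, Ehrhart $h^*$-distributions, arXiv:2607.15886.

\bibitem{Ewald}
G. Ewald, Spherical complexes and nonprojective toric varieties, {\em Discrete Comput. Geom.} {\bf 1} (1986), 115--122.

\bibitem{HHK}
G. Heged\"us, A. Higashitani and A. Kasprzyk, Ehrhart polynomial roots of reflexive polytopes, arXiv:1503.05739.

\bibitem{Hibi90}
T. Hibi, Some results on Ehrhart polynomials of convex polytopes, {\em Discrete Math.} {\bf 83} (1990), 119--121.

\bibitem{Hibi92}
T. Hibi, Dual polytopes of rational convex polytopes, {\em Combinatorica} {\bf 12} (1992), 237--240.

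\bibitem{Higa}
A. Higashitani, Counterexamples of the conjecture on roots of Ehrhart polynomials, {\em Discrete Comput. Geom.} {\bf 47} (2012), 618--623.

\bibitem{Hochster}
M. Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, {\em Ann. of Math.} {\bf 96} (1972), 318--337.

\bibitem{HKN}
J. Hofscheier, L. Katth\"an and B. Nill, Spanning lattice polytopes and the uniform position principle, arXiv:1711.09512.

\bibitem{HLX}
X.-D. Hou, K. H. Leung and Q. Xiang, A generalization of an addition theorem of Kneser, {\em J. Number Theory} {\bf 97} (2002), 1--9.

\bibitem{five}
T. Matsui, A. Higashitani, Y. Nagazawa, H. Ohsugi and T. Hibi, Roots of Ehrhart polynomials arising from graphs, {\em J. Algebraic Combin.} {\bf 34} (2011), 721--749.

\bibitem{OS}
H. Ohsugi and K. Shibata, Smooth Fano polytopes whose Ehrhart polynomial has a root with large real part, {\em Discrete Comput. Geom.} {\bf 47} (2012), 624--628.

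\bibitem{Stap}
A. Stapledon, Additive number theory and inequalities in Ehrhart theory, arXiv:0904.3035.

\end{thebibliography}

\end{document}
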